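# The sharp flux-across-surfaces theorem and the exit statistics of interacting particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well localized a wave function must be for its current through a distant sphere to be an exit probability. The condition is $|x|^{1/4}\psi\in L^2$. For a large class of potentials it implies the flux-across-surfaces theorem, including the vanishing of the backward flux, with no energy cutoff. For every smaller exponent the theorem is false, even for a free particle. Under the same condition the first exit statistics of Bohmian mechanics converge in total variation, also in the presence of Coulomb tails and zero-energy resonances. Finally we prove the exit statistics theorem conjectured by Dürr and Teufel, for any number of interacting particles and every state of finite energy.

## I. Introduction

The position density $|\psi_t|^2$ of a quantum particle is transported by the current $j=\operatorname{Im}\psi_t^*\nabla\psi_t$ (with $\hbar=m=1$):
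$$\partial_t|\psi_t|^2+\operatorname{div}j=0 .$$
Daumer, Dürr, Goldstein and Zanghì [1] proposed $j\cdot dS\,dt$ as the joint distribution of the time and place at which the particle first leaves a region. They derived this from Bohmian mechanics under a current positivity condition (CPC): the current must point outward everywhere on the boundary, at all times. For a distant sphere they argued that the backward flux is negligible, so that the formula reproduces the usual scattering probabilities.

Two questions remain. For which wave functions is the backward flux really negligible? And what becomes of the exit statistics when several particles interact, each leaving at its own random time? We answer the first in Sections II–VII and the second in Section VIII, which can be read independently.

We write $\|\cdot\|$ for the $L^2$ norm, $W^k$ for the $L^2$ Sobolev spaces, $\langle x\rangle=(1+x^2)^{1/2}$, $p=-i\nabla$, $H_0=p^2/2$ and $U(t)=e^{-iH_0t}$. The ball and sphere of radius $R$ are $B_R$ and $S_R$. Constants $C$ never depend on $R$, which is always large.

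## II. Scattering Theory

Let $H=H_0+V$ on $L^2(\mathbb R^3)$, where $V=V_L+V_S$ has real parts satisfying
$$|\partial^\alpha V_L|\le C_\alpha\langle x\rangle^{-1-|\alpha|}\ \text{ for all }\alpha,\qquad V_S\in L^2_{\rm loc},\qquad V_S=o(|x|^{-5/4})\ \text{ at infinity}. \tag{1}$$
Any finite sum of Coulomb potentials is allowed. We have $D(H)=W^2$, and $e^{-iHt}$ is bounded on $W^1$ and $W^2$ uniformly in $t$. Put
$$M_ta(x)=(it)^{-3/2}e^{ix^2/2t-i\theta(t,x/t)}a(x/t),\qquad \theta(t,y)=\int_0^tV_L(t'y)\,dt'.$$
We use asymptotic completeness with Dollard's modification [2, Ch. 4] in its position space form. If $P_c$ projects on the continuous subspace of $H$, then every $\psi\in L^2$ has an outgoing asymptote with
$$\lim_{t\to\infty}\|e^{-iHt}P_c\psi-M_t\hat\psi_{\rm out}\|=0. \tag{2}$$
For $\psi\in D(H)$, the asymptote of $H\psi$ is $\frac12k^2\hat\psi_{\rm out}$.

The flux-across-surfaces theorem, going back to Combes, Newton and Shtokhamer [3], asserts in its full form that
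$$\lim_{R\to\infty}\int_0^\infty\! dt\int_{R\Sigma}j\cdot dS=\lim_{R\to\infty}\int_0^\infty\! dt\int_{R\Sigma}|j\cdot dS|=\int_{C_\Sigma}|\hat\psi_{\rm out}|^2\,d^3k , \tag{3}$$
where $\Sigma\subset S^2$ and $C_\Sigma=\{r\omega:r>0,\ \omega\in\Sigma\}$. It is the middle expression that allows the flux to be read as a probability.

The free case was proved for Schwartz functions in [4]. Potentials were treated in [5–8] under energy cutoffs or smoothness conditions on $\hat\psi_{\rm out}$. For the signed flux see also [9], and [10], which requires $\langle x\rangle^a\psi\in L^2$ with $a>5/3$ and a cutoff. The best result we know for the whole of (3), without cutoffs and under conditions on $\psi$ itself, is that of Dürr, Moser and Pickl [11]. They assume that $V=O(|x|^{-4-\epsilon})$, that zero is neither an eigenvalue nor a resonance, and that $\psi\in D(H^8)$. They also impose weighted conditions, including $\langle x\rangle^4H^n\psi\in L^2$ for $n\le3$.

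We compare the flux densities themselves. For $s>0$ and $\omega\in S^2$ let
$$J_R(s,\omega)=R^3\,\omega\cdot j(t=Rs,\ x=R\omega),\qquad \sigma(s,\omega)=s^{-4}|\hat\psi_{\rm out}(\omega/s)|^2 .$$
Thus $J_R\,ds\,d\omega=j\cdot dS\,dt$, and $\sigma\,ds\,d\omega=|\hat\psi_{\rm out}|^2d^3k$ with $k=\omega/s$.

**Theorem 1.** *Assume (1), $\psi\in D(H)$ and $\langle x\rangle^{1/4}\psi\in L^2$.*

*(i) For every finite $T$,*
$$\lim_{R\to\infty}\int_0^T\!\!\int_{S^2}|J_R-\sigma|\,d\omega\,ds=0. \tag{4}$$

*(ii) Suppose also that $V=O(|x|^{-8/3})$, that zero is neither an eigenvalue nor a resonance, and that $\psi=P_c\psi\in D(H^3)$. Then (4) holds with $T=\infty$. In particular (3) holds uniformly in the Borel set $\Sigma$.*

Part (i) has no spectral hypothesis. Part (ii) contains the result of [11] just quoted. Section VI shows that the exponent $1/4$ is optimal in both parts. We make no such claim for the other exponents. We also do not treat here tails decaying more slowly than $1/|x|$, some of which are covered for the signed flux in [6,10].

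## III. Free Waves on a Sphere

For a time interval $I$ write $\|u\|_I^2=\int_Idt\int_{S_R}|u|^2dS$. The absolute flux of $u$ during $I$ is at most $\|u\|_I\|\partial_ru\|_I$, so we estimate these two factors. Time-integrated $L^2$ estimates were brought to this problem in [5,6]. What matters for us is their exact dependence on $R$.

**Lemma 1.** *For all $R$, $I$ and $\tau$:*

*(a) $\|Uf\|_I\le C\min(|I|^{1/4},R^{1/2})\|f\|$.*

*(b) $\|Uf\|_{(0,\tau)}\le C(\tau/R)^{1/2}\|f\|$ if $f$ vanishes outside $B_{R/2}$.*

*(c) $\|\partial_rUf\|_{\mathbb R}\le C\||p|^{1/2}f\|$.*

*Proof.* Let $w(z)=(\pi z/2)^{1/2}J_{l+1/2}(z)$. It solves $w''+qw=0$, where $q=1-\lambda/z^2$ and $\lambda=l(l+1)$. We need
$$w^2\le\pi z/2,\qquad |w'|\le1,\qquad |q|^{1/2}w^2\le1. \tag{5}$$
The first bound follows from $|J_{l+1/2}|\le1$. The others are also known (for the third see Krasikov [12]), and we include a proof. They are trivial for $l=0$, so let $l\ge1$.

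The function $e=w'^2+qw^2$ has $e'=q'w^2\ge0$ and increases from $0$ to $1$. On $(0,\sqrt\lambda]$ the function $w$ is positive, increasing and convex. These two facts give $|w'|\le1$.

For $z>\sqrt\lambda$ put $y=q^{1/4}w$ and $d\xi=q^{1/2}dz$. Then $y_{\xi\xi}+(1+\beta)y=0$, where $\beta=(5q'^2-4qq'')/16q^3$ decreases to $0$. Hence $y^2+y_\xi^2/(1+\beta)$ increases to its limit $1$, which gives the third bound in this range. For $z<\sqrt\lambda$, the inequality $e\ge0$ gives $|q|^{1/2}w^2\le ww'$. The function $ww'$ increases up to the first point where $w'^2=qw^2$. That point lies beyond $\sqrt\lambda$, and there $ww'=q^{1/2}w^2\le1$. This proves (5).

Now expand $f$ in spherical harmonics. Up to a constant of fixed modulus, the $(l,m)$ component of $R\,(U(t)f)(R\omega)$ is
$$\int_0^\infty e^{-iEt}k^{-1/2}w(kR)f_{lm}(E)\,dE,\qquad E=k^2/2,\qquad \sum_{l,m}\|f_{lm}\|_{L^2(dE)}^2=\|f\|^2 .$$
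By (5),
$$w(kR)^2/k\le C\min(R,|E-E_l|^{-1/2}),\qquad E_l=\lambda/2R^2.$$
Plancherel's theorem in $t$ gives the bound $R^{1/2}$ in (a). It also gives the bound $|I|^{1/4}$ for the energies with $|E-E_l|>1/|I|$. By the Cauchy–Schwarz inequality the remaining energies contribute at most $C|I|^{-1/4}\|f_{lm}\|$ at each time. This proves (a).

For the radial derivative, $w(kR)$ is replaced by $k(w'(z)-w(z)/z)$ at $z=kR$. Its modulus is at most $2k$, which proves (c).

For (b), put $f_R(z)=R^{3/2}f(Rz)$ and substitute $\xi=R^2\omega/t$ in the kernel of $U(t)$. This gives
$$\int_0^\infty\frac Rt\int_{S_R}|Uf|^2\,dS\,dt=\frac1{(2\pi)^3}\int d^3\xi\,\Big|\int e^{-i(\xi\cdot z-|\xi|z^2/2)}f_R(z)\,d^3z\Big|^2 .$$
The phase is independent of $R$ and homogeneous of degree one in $\xi$. Its mixed Hessian has determinant $1-z\cdot\xi/|\xi|\ge1/4$ for $|z|\le3/4$. A Fourier integral operator of order zero with such a nondegenerate phase and compact support in $z$ is bounded on $L^2$ [13, Ch. IX, §3.1]. So the right side is at most $C\|f\|^2$. ∎

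During a time of order $R$, a wave coming from well inside the sphere thus has a bounded trace. An arbitrary wave can have a trace larger by $R^{1/4}$. This is the origin of the exponent in Theorem 1.

## IV. Potential Scattering

We prove Theorem 1(i). In this section constants may depend on $T$, and
$$I=(0,TR),\qquad |||u|||=\|u\|_I+\|\partial_ru\|_I.$$
Choose a smooth $\chi$ equal to $0$ for $|x|\le1/8$ and to $1$ for $|x|\ge1/4$. Put
$$\chi_R=\chi(x/R),\qquad V_R=\chi(2x/R)V_L,\qquad H_R=H_0+V_R .$$
Then $V_R=V_L$ on the support of $\chi_R$. We first carry Lemma 1 over to $H_R$.

**Lemma 2.** *We have $\|e^{-iH_Rt}f\|_I\le CR^{1/4}\|f\|$ and $\|\partial_re^{-iH_Rt}f\|_I\le C\|f\|_{W^1}$. If $f$ vanishes outside $B_{R/4}$, the factor $R^{1/4}$ can be omitted.*

*Proof.* By (1), a dyadic partition of unity gives $RV_R(Rx)=\sum_{n\ge0}2^{-n}F_n(2^{-n}x)$, with the $F_n$ bounded in $C_c^\infty$ uniformly in $n$ and $R$. Hence
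$$V_R(x)=R^{-1}\int e^{i\xi\cdot x/R}\,d\mu_R(\xi),\qquad \int(1+|\xi|)\,d|\mu_R|\le C .$$
The function $v(t)=U(-t)e^{-iH_Rt}f$ solves $i\dot v=V_R(x+tp)v$. Up to a phase, $e^{i\xi\cdot(x+tp)/R}$ is a translation by $t\xi/R$ followed by multiplication by $e^{i\xi\cdot x/R}$.

Let $\varrho(x)=1+\operatorname{dist}(x,B_{R/4})$, and let $\|h\|_*$ be any of $\|h\|$, $\|h\|_{W^1}$, $\|\varrho h\|$. For $t\in I$ the operator just described has $*$-norm at most $C(1+|\xi|)$. Therefore $V_R(x+tp)$ has $*$-norm at most $C/R$, and Gronwall's inequality gives $\int_I\|\dot v\|_*\,dt\le C\|f\|_*$.

By Lemma 1,
$$\|Uh\|_I\le CR^{1/4}\|h\|,\qquad \|\partial_rUh\|_I\le C\|h\|_{W^1},\qquad \|Uh\|_I\le C\|\varrho h\| .$$
For the last inequality, split $h$ at $|x|=R/2$ and note that $\varrho\ge R/4$ outside. The three assertions follow from Minkowski's inequality applied to
$$e^{-iH_Rt}f=U(t)f+\int_0^tU(t)\dot v(t')\,dt'.\qquad ∎$$

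Take $a\in C_c^\infty(\mathbb R^3\setminus\{0\})$ and put $\varphi_t=M_ta$ and $u=\psi-\varphi$. We claim that
$$\limsup_{R\to\infty}|||u|||\le C\|\langle k\rangle^2(\hat\psi_{\rm out}-a)\|, \tag{6}$$
with $C$ independent of $a$.

For some $c=c(a)>0$, the function $\varphi_t$ vanishes on $\{|x|>R/16\}$ when $t<cR$. On the support of $a$, all $y$-derivatives of $\theta$ are $O(\log t)$. Direct differentiation gives
$$(i\partial_t-H_0-V_L)\varphi=\frac{(it)^{-3/2}e^{ix^2/2t}}{2t^2}\,\big[\Delta_y(e^{-i\theta}a)\big](x/t).$$
This function and its time derivative are $O(t^{-2}\log^2t)$ in $L^2$. Since $\partial_t\psi_t$ is bounded in $L^2$, it follows from (1) that
$$(i\partial_t-H_R)(\chi_Ru)=F+f,\qquad F=\nabla\chi_R\cdot\nabla u+\tfrac12(\Delta\chi_R)u,$$
where
$$\sup_{t\in I}\,(\|f\|+\|\partial_tf\|)=o(R^{-5/4}).$$
The source $F$ is supported in $A_R=\{R/8\le|x|\le R/4\}$, and $\|F\|_{W^1}\le CR^{-1}\|u\|_{W^2(A_R)}$.

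The source $f$ need not be differentiable in $x$, so we replace it. Let $G=(H_R+1)^{-1}f$ and $z=\chi_Ru+G$. Then $G$ and $\partial_tG$ are $o(R^{-5/4})$ in $W^2$, and
$$(i\partial_t-H_R)z=F+G+i\partial_tG,\qquad z_0=\chi_R\psi+G_0 .$$
Duhamel's formula and Lemma 2 give
$$|||z|||\le C\Big(R^{1/4}\|z_0\|+\|z_0\|_{W^1}+R^{1/4}\!\int_I\|G+i\partial_tG\|_{W^1}dt+\int_I\|F\|_{W^1}dt\Big).$$
(To justify the bound on $\partial_rz$ with a $W^1$ source, apply $(1+\epsilon H_R)^{-1}$ first and let $\epsilon\to0$.)

The first three terms tend to zero. For the first, this is where the weight enters:
$$R^{1/4}\|\chi_R\psi\|\le C\|1_{|x|\ge R/8}\,|x|^{1/4}\psi\|\to0.$$
The Sobolev trace inequality gives $|||G|||\le CR^{1/2}\sup_I\|G\|_{W^2}\to0$. Hence
$$|||u|||\le C\int_0^T\|u_{Rs}\|_{W^2(A_R)}\,ds+o(1). \tag{7}$$

The integrand in (7) is bounded uniformly in $R$ and $s$. By interior elliptic regularity it is at most
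$$C\big(\|1_{|x|>R/16}\,u_{Rs}\|+\|1_{|x|>R/16}\,H_0u_{Rs}\|\big).$$
In this region $H_0\psi_t=e^{-iHt}H\psi+o(1)$ in $L^2$. The pure point parts of $\psi$ and $H\psi$ have precompact orbits, so they also contribute $o(1)$. Moreover $H_0M_ta-M_t(\frac12k^2a)\to0$ in $L^2$, and $M_t$ is unitary. Apply (2) to $\psi$ and to $H\psi$. For each $s>0$, the upper limit of the integrand is then at most $C\|\langle k\rangle^2(\hat\psi_{\rm out}-a)\|$. Fatou's lemma gives (6).

The rescaled flux of $\varphi$ is $s^{-4}|a(\omega/s)|^2+O(R^{-1}\log R)$, with support in a fixed compact set. Similarly $\limsup|||\varphi|||\le C\|\langle k\rangle a\|$. The fluxes of $\psi$ and $\varphi$ differ in $L^1(I\times S_R)$ by at most $|||u|||\,(|||u|||+2|||\varphi|||)$. Letting $R\to\infty$, and then $a\to\hat\psi_{\rm out}$ in the norm of (6), proves (4). ∎

## V. Late Times

We prove Theorem 1(ii). Let $R\le\tau\le2R^2$. Put $I_\tau=(\tau,2\tau)$ if $\tau<R^2$, and $I_\tau=(\tau,\infty)$ otherwise. We shall show that
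$$\|\psi\|_{I_\tau}\le C(\tau/R)^{1/4},\qquad \|\partial_r\psi\|_{I_\tau}\le C\big((R/\tau)^{1/2}+\tau^{-2/15}\big). \tag{8}$$
Take $T\ge1$, multiply these bounds, and sum over $\tau=2^nTR$ up to the first value that is at least $R^2$. This gives
$$\int_T^\infty\!\!\int_{S^2}|J_R|\,d\omega\,ds\le C(T^{-1/4}+R^{-1/60}).$$
Together with part (i) and the integrability of $\sigma$, this proves (ii).

Choose a smooth $\zeta(t)$ equal to $0$ for $t\le-1$ and to $1$ for $t\ge0$. Duhamel's formula for $\zeta\psi$ gives $\psi_t=U(t)\phi+\Xi_t$ for $t\ge0$, where
$$\phi=\int\zeta'(t')U(-t')\psi_{t'}\,dt',\qquad \Xi_t=-i\int_{-\infty}^tU(t-t')V\zeta(t')\psi_{t'}\,dt' .$$
For any Lipschitz weight $\varrho$, the continuity equation gives
$$\|\varrho\psi_t\|\le\|\varrho\psi\|+C|t|\,\|\nabla\varrho\|_\infty\|\psi\|_{W^1}, \tag{9}$$
and likewise for the free evolution. Thus $\phi\in W^2$ and $\langle x\rangle^{1/4}\phi\in L^2$. We prove (8) for $U\phi$ and $\Xi$ separately.

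*The free wave.* Put $\rho=\tau/4R\le R/2$. The part of $\phi$ in $B_\rho$ has $L^1$ norm at most $C\rho^{5/4}$. By the free dispersive estimate it contributes at most $CR\tau^{-1}\rho^{5/4}$ to $\|U\phi\|_{I_\tau}$.

Suppose $\tau<R^2$. By Lemma 1(b), the part in $\rho<|x|<R/2$ contributes $C(\tau/R)^{1/2}\rho^{-1/4}$. By Lemma 1(a), the rest contributes $C\tau^{1/4}R^{-1/4}$. If instead $\tau\ge R^2$, everything outside $B_\rho$ contributes $CR^{1/2}\rho^{-1/4}$, again by Lemma 1(a). Each of these quantities is at most $C(\tau/R)^{1/4}$.

For the derivative, put $k_0=8R/\tau+\tau^{-1/3}$. Decompose $\phi$ smoothly into a part with $|p|\le2k_0$ and parts $P_k\phi$ with $k/2\le|p|\le2k$, where $k=2k_0,4k_0,\dots$. By Lemma 1(c), the first part contributes $Ck_0^{1/2}$, and $P_k\phi$ contributes at most $Ck^{-3/2}$.

For a second bound on $P_k\phi$, split $\phi$ at $|y|=k\tau/8$. The outer part contributes $Ck^{1/2}(k\tau)^{-1/4}$ by Lemma 1(c). For $y$ in the inner part, $x\in S_R$ and $t\ge\tau$, we have $|x-y|\le kt/4$. Integration by parts then bounds the kernel of $\nabla U(t)P_k$ by $Ck^4(k^2t)^{-4}$. So the inner part contributes at most
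$$CR\tau^{1/2}k^4(k^2\tau)^{-4}(k\tau)^{3/2}\le Ck^{1/2}(k^2\tau)^{-1}\le Ck^{1/2}(k\tau)^{-1/4},$$
where we used $R\le k\tau$ and $k\ge\tau^{-1/3}$. Altogether
$$\|\partial_rU\phi\|_{(\tau,\infty)}\le Ck_0^{1/2}+C\sum_k\min\big((k/\tau)^{1/4},k^{-3/2}\big)\le C\big((R/\tau)^{1/2}+\tau^{-1/6}\big),$$
since the sum is $O(\tau^{-3/14})$.

*The scattered wave.* Goldberg [14] proved that
$$\|e^{-iHt}P_c\|_{L^1\to L^\infty}\le C|t|^{-3/2}$$
if $V\in L^{b_1}\cap L^{b_2}$ with $b_1<3/2<b_2$, and zero is neither an eigenvalue nor a resonance. Our $V$ is in $L^b$ for $9/8<b\le2$, so this applies. By the endpoint Strichartz theorem [15], the dispersive bound implies that $e^{-iHt}P_c$ maps $L^2$ into $L^2_tL^6_x$. It also maps $L^1$ into $L^2((\tau/2,\infty);L^\infty)$, with norm at most $C/\tau$. Hölder's inequality gives $\psi\in L^{50/29}$, so interpolation with parameter $4/25$ yields
$$\|\psi\|_{L^2((\tau/2,\infty);L^{50/7})}\le C\tau^{-4/25}. \tag{10}$$

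Let $h_y(t)=\zeta(t)\psi_t(y)$. Let $\eta_\tau(t)=\eta(t/\tau)$, where $\eta$ is smooth, equal to $0$ below $1/2$ and to $1$ above $1$. Define
$$A(y)=\|h_y\|_{W^3(dt)},\qquad A_\tau(y)=\|\eta_\tau h_y\|_{W^{1/2}(dt)}\le C\|\eta_\tau h_y\|_{L^2(dt)}^{5/6}A(y)^{1/6}.$$
The Strichartz bound for $H^n\psi$, $n\le3$, and Minkowski's inequality give the first of the following bounds. The second then follows from (10) by Minkowski's and Hölder's inequalities:
$$\|A\|_{L^6}\le C,\qquad \|A_\tau\|_{L^{90/13}}\le C\tau^{-2/15}. \tag{11}$$

Put $d=|x-y|$ and $\kappa(E)=\sqrt{2E+i0}$. Fourier transformation in $t$ expresses $\Xi$ through the outgoing Green's function:
$$\Xi(\cdot,x)=-\int\frac{V(y)}{2\pi d}\,e^{id\,\kappa(i\partial_t)}h_y\,d^3y .$$
Here $|e^{id\kappa}|\le1$. In $\nabla\Xi$ the multiplier $e^{id\kappa}$ is replaced by a unit vector times $n_d(E)=(i\kappa-1/d)e^{id\kappa}$.

Since $n_d'(E)=-d\,e^{id\kappa}$, the function $n_d$ has Lipschitz constant $d$. In the energy variable, the kernel of the commutator $[\eta_\tau,n_d(i\partial_t)]$ is therefore bounded by $Cd\,|\widehat{\eta_\tau'}(E-E')|$. So the commutator has norm at most $Cd/\tau$ on $L^2(dt)$. Using also $|n_d|\le|\kappa|+1/d$, we find
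$$\|\Xi(\cdot,x)\|_{L^2(dt)}\le C\int|V|\,d^{-1}A\,d^3y,$$
$$\|\eta_\tau\nabla\Xi(\cdot,x)\|_{L^2(dt)}\le C\int|V|\big(\tau^{-1}A+(d^{-1}+d^{-2})A_\tau\big)\,d^3y .$$

For $|x|=R$ and $b\in\{6/5,\,90/77\}$ we have $\|V(d^{-1}+d^{-2})\|_{L^b}\le C/R$. This is clear on the region $d\ge R/2$. The region $d<R/2$ contributes $CR^{-8/3}R^{3/b-1}\le C/R$, because $2b<3$ and $3/b<8/3$. Now apply Hölder's inequality with (11), and integrate over $S_R$:
$$\|\Xi\|_{\mathbb R}\le C,\qquad \|\partial_r\Xi\|_{(\tau,\infty)}\le C(R/\tau+\tau^{-2/15}).$$
This completes the proof of (8) and of Theorem 1. ∎

## VI. A Counterexample

Can the weight be weakened? Consider a shell of thickness $R^{1/2}$, at rest on $S_R$. It stays there for a time of order $R$. If its norm is much larger than $R^{-1/4}$, its interference with the outgoing wave dominates the flux.

**Theorem 2.** *Let $V=0$. There is a normalized $\psi\in\bigcap_nD(H_0^n)$, with $\langle x\rangle^a\psi\in L^2$ for every $a<1/4$, such that*
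$$\limsup_{R\to\infty}\int_R^{2R}dt\int_{S_R}(j\cdot dS)_-=\infty .$$
*In particular (3) fails, and so does (4) for $T\ge2$.*

*Proof.* Normalization plays no role. Define the Schwartz functions
$$b_R(x)=\frac{e^{-(|x|-R)^2/2R}-e^{-(|x|+R)^2/2R}}{R^{1/2}|x|},\qquad \hat b_R(k)=\frac{2\sin R|k|}{|k|}\,e^{-Rk^2/2}.$$
They satisfy $\|b_R\|_{W^n}\le C_nR^{-1/4}$ and $\|\langle x\rangle^ab_R\|\le C_aR^{a-1/4}$. The function $|x|b_R$ evolves as a difference of one-dimensional Gaussians. So at $x=R\omega$, $t=Rs$, uniformly for $1\le s\le2$,
$$R^{3/2}Ub_R=(1+is)^{-1/2}+O(1/R),\qquad R^{3/2}\partial_rUb_R=O(1/R).$$
For a fixed Schwartz function $f$, the kernel of $U$ gives instead
$$R^{3/2}(Uf,\ \partial_rUf)=(1,\ i/s)\,(is)^{-3/2}e^{iR/2s}\hat f(\omega/s)+O_f(1/R). \tag{12}$$

Put
$$\psi=e^{-x^2/2}+\sum_{n\ge1}n\,b_{R_n}.$$
Starting from $R_0=1$, choose $R_n\ge2R_{n-1}$ successively, so large that

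- $4n\,e^{-R_n/8}\le2^{-n}/10$;
- $n\|b_{R_n}\|_{W^3}\le2^{-n}R_{n-1}^{-3/2}$;
- at $R=R_n$, the error in (12) for the sum of the preceding terms is at most $1/n$.

Since $R_n\ge2^n$, the series converges in all the required norms. By the first condition, $\hat\psi\ge1/2$ on $1/2\le|k|\le1$, and its series converges uniformly there. By the second condition and $W^3\subset C^1$, the terms after the $n$th contribute $o(R_n^{-3/2})$ to $\psi_t$ and $\nabla\psi_t$. Hence, at $R=R_n$ and uniformly for $1\le s\le2$,
$$R^{3/2}\psi_t=n(1+is)^{-1/2}+O(1),\qquad R^{3/2}\partial_r\psi_t=\frac is(is)^{-3/2}e^{iR/2s}\hat\psi(\omega/s)+o(1).$$
It follows that
$$J_{R_n}(s,\omega)=n\Big[\alpha(s)\sin\Big(\frac{R_n}{2s}+\gamma(s)\Big)+o(1)\Big], \tag{13}$$
where $\alpha>0$ is continuous, $\gamma$ is smooth, and neither depends on $n$. The integral of the negative part therefore grows in proportion to $n$. ∎

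## VII. Bohmian Mechanics

In Bohmian mechanics the particle obeys $\dot X=(j/|\psi_t|^2)(X)$, and $X(t)$ has density $|\psi_t|^2$. Suppose that $V$ is smooth outside a finite set and that $\psi\in\bigcap_nD(H^n)$ is normalized. Then almost every trajectory exists for all times [16].

Let $t_e$ be the time of first exit from $B_R$. Let $\Pi_R(s,\omega)$ be the density of $(t_e/R,\,X(t_e)/R)$ on the event $0<t_e<\infty$. By the truncated current formula of [1], $\Pi_R$ equals $J_R$ at points of first exit and vanishes elsewhere. (This is the area formula for the map that sends a point of first exit to the initial point of its trajectory.) The current cannot point inward at a first exit, so
$$0\le\Pi_R\le(J_R)_+ . \tag{14}$$

**Corollary.** *Assume in addition (1) and $\langle x\rangle^{1/4}\psi\in L^2$. Then for every finite $T$, without any CPC,*
$$\int_0^T\!\!\int_{S^2}\big(|\Pi_R-J_R|+|\Pi_R-\sigma|\big)\,d\omega\,ds\to0 .$$
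*If $\psi=P_c\psi$, then $\Pi_R\to\sigma$ in $L^1((0,\infty)\times S^2)$. Both statements are false for every exponent smaller than $1/4$.*

*Proof.* Let integrals run over $(0,T)\times S^2$. By (14) and (4), $\int(\Pi_R-\sigma)_+\to0$. By (2),
$$\int\Pi_R\ \ge\ \mathbb P(|X(TR)|>R)-\mathbb P(|X(0)|\ge R)\ \longrightarrow\ \int_{|k|>1/T}|\hat\psi_{\rm out}|^2d^3k=\int\sigma .$$
Hence $\int|\Pi_R-\sigma|\to0$, and (4) gives the comparison with $J_R$. If $\psi=P_c\psi$, then $\sigma$ has total mass one and $\Pi_R$ has total mass at most one. So the convergence extends to $T=\infty$.

For the state of Theorem 2, (13) and (14) show that $\Pi_{R_n}$ vanishes on asymptotically at least half of $[1,2]\times S^2$. On that set $\sigma$ is bounded below by a positive constant. ∎

These statements concern the evolution without detectors. For free particles, Kaimal and Tumulka [17] derive the same density $\sigma$ from models of detectors.

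## VIII. Interacting Particles

With $N$ particles there are $N$ exit times, and the current no longer gives their joint law. Dürr and Teufel [18] conjectured that, in the absence of clustering,
$$\lim_{R\to\infty}\mathbb P\big(\text{each particle }i\text{ first leaves }B_R\text{ through }R\Sigma_i\big)=\int_{C_{\Sigma_1}\times\dots\times C_{\Sigma_N}}|\hat\psi_{\rm out}|^2\,d^{3N}k . \tag{15}$$
Dürr, Kolb, Moser and Römer [19], building on [20], proved this for particles that do not interact with each other. They left the interacting case open, because their method needs pointwise estimates on generalized eigenfunctions. We avoid such estimates.

Let
$$H=\sum_i\frac{p_i^2}{2m_i}+\sum_iV_i(x_i)+\sum_{i<j}V_{ij}(x_i-x_j).$$
Each potential is real and in $L^2_{\rm loc}(\mathbb R^3)$. Outside a ball it has the form $V^L+V^S$, with $V^L\to0$ at infinity and
$$|\nabla V^L|+|V^S|\le C|x|^{-1-\mu}\quad\text{for some }\mu>0.$$
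Atoms and molecules are included.

We use Dereziński's theorem on the asymptotic velocity ([21]; [2, Thm. 6.6.1]). It implies that for every normalized $\psi$, the law of $x/t$ under $|\psi_t|^2$ converges weakly to a probability measure $\nu_\psi$. If $\psi_t$ has a free asymptote $\psi_{\rm out}$, possibly with Dollard's phase, then $\nu_\psi$ is the law of $(k_i/m_i)_i$ under $|\hat\psi_{\rm out}|^2$.

By a Bohmian path we mean a random, locally absolutely continuous path $X$ that solves the guidance equation for almost every $t$, and such that $X(t)$ has density $|\psi_t|^2$. For regular data this is the usual trajectory [16]. Since $\int|j|^2/|\psi_t|^2\le C\|\psi\|_{W^1}^2$, the superposition principle for the continuity equation [22, Thm. 8.2.1] provides such a path for every $\psi\in W^1$.

Let $t_i$ be the first exit time of particle $i$ from $B_R$. The vector $u_i=X_i(t_i)/t_i$ records both the exit time, through its length, and the exit position, through its direction. Put $u_i=0$ if $t_i$ is $0$ or $\infty$.

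**Theorem 3.** *For every normalized $\psi\in W^1(\mathbb R^{3N})$, every Bohmian path and every $T$,*
$$\frac1R\sup_{0\le t\le TR}\Big|X(t)-\frac tRX(R)\Big|\to0\quad\text{in probability}. \tag{16}$$
*The law of $(u_1,\dots,u_N)$ converges weakly to $\nu_\psi$. In particular, (15) holds whenever $\psi$ has a free asymptote and the boundaries of the $\Sigma_i$ have measure zero.*

No weight is needed, and the convergence to $\nu_\psi$ allows bound clusters.

For one particle in stochastic mechanics, Carlen [23] controlled the derivative of $X(t)/t$ by $\|(p-x/t)\psi_t\|$ (see also [10]). This norm does not tend to zero when clusters form. We differentiate instead $\nabla g(X(t)/t)$, where $\nabla g$ is close to the identity but insensitive to motion inside a cluster. The function $g$ and the propagation estimate below are essentially due to Graf [24]. We prove the version we need.

Rescale the coordinates so that all masses are one, which does not affect (16). Then $H=p^2/2+\sum_aV_a(\pi^ax)$, with orthogonal projections $\pi^a$ of rank three.

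**Lemma 3.** *For every $\delta>0$ there is a smooth convex $g$ on $\mathbb R^{3N}$, with bounded derivatives of order at least two, such that $|\nabla g(y)-y|\le C_0\delta$ with $C_0$ independent of $\delta$. Moreover, for every $\psi\in C_c^\infty$, with $y=x/t$,*
$$\int_1^\infty\|g''(y)(p-y)\psi_t\|^2\,\frac{dt}t<\infty . \tag{17}$$

*Proof.* Let $A,B$ range over the whole space and all intersections of the subspaces $\ker\pi^a$. Let $d_A(y)$ be the distance from $y$ to $A$. There is an $M$ such that $d_{A\cap B}^2\le M(d_A^2+d_B^2)$ for all $A,B$. Put $\gamma_0=0$, $\gamma_{n+1}=(M+2)(\gamma_n+4\delta^2)$, and
$$g_0(y)=\tfrac12\max_A\big(y^2-d_A(y)^2+\gamma_{\operatorname{codim}A}\big).$$
This function is convex, because $y^2-d_A^2$ is the squared length of the projection of $y$ on $A$.

Let $A$ be a maximizer at $y$, of codimension $n$. Comparison with the whole space gives $d_A^2\le\gamma_n$. Hence $|\nabla g_0-y|\le C_0\delta$ almost everywhere. If $d_B(y)\le2\delta$, then $A\subset B$. Otherwise $A\cap B$ would have larger codimension and would do better than $A$, since $\gamma_{n+1}-d_{A\cap B}^2>\gamma_n$. So on $\{d_B\le2\delta\}$ the function $g_0$ depends only on the projection of $y$ on $B$.

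Let $g$ be the convolution of $g_0$ with an even, nonnegative mollifier of radius $\delta$. It is convex and has the stated bounds. Moreover
$$\pi^a\nabla g(y)=0\ \text{ if }|\pi^ay|<\delta,\qquad |\pi^a\nabla g(y)|\le C|\pi^ay|\ \text{ everywhere}. \tag{18}$$

Now consider
$$\Phi(t)=\int\Big[\big(g(y)-y\cdot\nabla g(y)\big)|\psi_t|^2+\nabla g(y)\cdot j\Big]dx .$$
It is bounded for $t\ge1$, because $\|\nabla\psi_t\|\le C$ and, as in (9), $\|x\psi_t\|\le Ct$. The continuity equation and the momentum balance give
$$\dot\Phi=\frac1t\big\langle(p-y)\psi_t,\ g''(y)(p-y)\psi_t\big\rangle-\frac1{4t^3}\int(\Delta^2g)(y)|\psi_t|^2dx+\sum_a\int V_a\operatorname{div}_x\big(\pi^a\nabla g(y)\,|\psi_t|^2\big)dx .$$
In the last term we used that $V_a$ is constant along $\ker\pi^a$. The calculation is legitimate with a spatial cutoff, since $\psi\in C(\mathbb R;W^2)\cap C^1(\mathbb R;L^2)$. The cutoff is removed by dominated convergence, since $x\psi_t\in L^2$.

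By (18), the $a$th potential term involves only the region $|\pi^ax|\ge\delta t$. For large $t$, integrate the $V^L$ part by parts and bound the $V^S$ part directly. Both are $O(t^{-1-\mu})$, by the second bound in (18).

The first term of $\dot\Phi$ is nonnegative, the others are integrable, and $\Phi$ is bounded. So the first term is integrable as well. Since $(g'')^2\le Cg''$, this proves (17). ∎

*Proof of Theorem 3.* Put $Y(t)=X(t)/t$ and fix $0<\epsilon<1<T$. Since $X(t)$ has density $|\psi_t|^2$,
$$\mathbb E\int_0^\tau|\dot X|\,dt=\int_0^\tau\!\!\int|j|\,dx\,dt\le C\tau . \tag{19}$$
Hence the probability that $|Y|$ exceeds $L$ somewhere on $[\epsilon R,TR]$ tends to zero as $L\to\infty$, uniformly in large $R$.

Along a path,
$$\frac d{dt}\nabla g(Y)=\frac1t\,g''(Y)(\dot X-Y).$$
Also $j-y|\psi_t|^2=\operatorname{Re}\psi_t^*(p-y)\psi_t$. The Cauchy–Schwarz inequality in $x$ therefore gives
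$$\mathbb E\int_{\epsilon R}^{TR}1_{|Y|\le L}\Big|\frac d{dt}\nabla g(Y)\Big|dt\ \le\ Q_R(\psi):=\int_{\epsilon R}^{TR}\|1_{|y|\le L}\,g''(y)(p-y)\psi_t\|\frac{dt}t . \tag{20}$$
The interval has measure $\log(T/\epsilon)$ with respect to $dt/t$. So (17) and the Cauchy–Schwarz inequality in $t$ give $Q_R(\psi)\to0$ for $\psi\in C_c^\infty$. But $Q_R$ is a seminorm, bounded by $C\|\psi\|_{W^1}$ uniformly in $R$. Hence $Q_R(\psi)\to0$ for every $\psi\in W^1$.

If $|Y|\le L$ throughout $[\epsilon R,TR]$, then $|Y(t)-Y(R)|$ is bounded there by $2C_0\delta$ plus the random integral on the left of (20). Since $\delta$ and $L$ are arbitrary,
$$\sup_{\epsilon R\le t\le TR}|Y(t)-Y(R)|\to0\quad\text{in probability}.$$
By (19), the times $t\le\epsilon R$ contribute to (16) at most $2|X(0)|/R$ plus a random variable of mean $O(\epsilon)$. Letting $\epsilon\to0$ proves (16).

Return to the original coordinates and put $z(s)=X_i(Rs)/R$ and $v=z(1)$. Suppose that $|v|\le L$ and that $|z(s)-sv|\le\delta\le1/2$ on $[0,T]$. Let $s_*=t_i/R$.

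- If $s_*\le T$, then $|z(s_*)|=1$ forces $s_*\ge1/(2L)$. Hence $|u_i-v|\le2L\delta$.
- If $s_*>T$, then $|u_i|\le1/T$ and $|v|\le3/(2T)$. Hence $|u_i-v|\le3/T$.

Choose $L$ and $T$ large, and then $\delta$ small. By (16) and (19), $u_i-X_i(R)/R\to0$ in probability for each $i$. The law of $X(R)/R$ tends to $\nu_\psi$, and therefore so does that of $(u_1,\dots,u_N)$.

Finally, the event in (15) is $\{u\in C_{\Sigma_1}\times\dots\times C_{\Sigma_N}\}$. Under the stated hypotheses this product of cones has a $\nu_\psi$-null boundary, and (15) follows. ∎
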